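\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Po}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\ta}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbf T}
\newcommand{\K}{\mathbf K}
\newcommand{\W}{\mathbf W}
\newcommand{\Q}{\mathbf Q}
\newcommand{\rr}{\mathbf r}
\newcommand{\anch}{\pi_\sharp}
\newcommand{\tn}{\widetilde\nabla}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
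\DeclareMathOperator{\dv}{div}

\title{On the noncommutative deformations\\ that come from Killing vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,\pi,g)$ be a simply connected pseudo-Riemannian Poisson manifold whose metric contravariant connection $\D$ is flat. We show that $\pi$ is defined by a Lie algebra of Killing vector fields and a solution of the classical Yang--Baxter equation if and only if $\pi$ maps the velocity of each geodesic to a Jacobi field and $\D R=\D\nabla R=0$, where $R$ is the curvature of $g$. The result is global, includes the singular points of $\pi$, and allows actions that are not free. There is a version for non-metric connections. When $g$ is Riemannian, $\D$ is an $\F^{reg}$-connection and Hawkins's compatibility conditions hold, the criterion reduces to $\D\Ric=0$. This last condition is automatic if $g$ is complete with Ricci curvature bounded below.
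\end{abstract}

\section{Introduction and main results}

Hawkins \cite{haw1,haw2} found three conditions that a Poisson tensor $\pi$ must satisfy in order to describe a deformation of a Riemannian manifold $(M,g)$ through spectral triples:
\begin{enumerate}
\item[$(H_1)$] the metric contravariant connection $\D$ of $(\pi,g)$ is flat;
\item[$(H_2)$] its metacurvature $\M$ is zero;
\item[$(H_3)$] $d(i_\pi\mu)=0$, where $\mu$ is the Riemannian volume.
\end{enumerate}
For compact $M$, he deduced that near a regular point $\pi$ is a constant linear combination of wedge products of commuting Killing fields.

Noncompact examples come from a construction of Boucetta \cite{Bouc}. Let $\g$ be a finite-dimensional Lie algebra of vector fields, and let $r=\sum a_{ij}Z_i\otimes Z_j\in\wedge^2\g$ solve the classical Yang--Baxter equation (CYBE). Then
\begin{equation}\label{Dr}
\pi^r=\frac12\sum_{i,j}a_{ij}\,Z_i\wedge Z_j,\qquad
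\D^r_\alpha=\sum_{i,j}a_{ij}\,\alpha(Z_i)\,L_{Z_j}
\end{equation}
are a Poisson tensor and a flat, torsion-free contravariant connection. If the $Z_i$ are Killing, $\D^r$ is the metric contravariant connection. The image of $r$ is a subalgebra, so one may always take $r$ invertible. We say that $(\pi,\D)$ is \emph{induced by $\g$} if $\pi=\pi^r$ and $\D=\D^r$ for an invertible solution $r\in\wedge^2\g$.

Boucetta and Saassai \cite{BS} proved a partial converse. To a flat, torsion-free $\F^{reg}$-connection they attach a tensor $\T$, defined on the regular set, with $\D\T=\M$. They show that if $\T=0$, then near each regular point $(\pi,\D)$ is induced by a Lie algebra acting freely, and by Killing fields in the Riemannian case. This leaves out the singular points, and also all actions that are not free. Such actions already occur on Euclidean space, where either of the two hypotheses can fail (Example \ref{ex:nonfree}).

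Our first result removes these restrictions and gives a necessary and sufficient condition. It uses two tensors $\K$ and $\W$, defined in Section \ref{sec:KW} at every point of $M$ from $\D$ and a torsion-free connection $\nabla$.

\begin{thm}\label{thm1}
Let $(M,\pi)$ be a connected, simply connected Poisson manifold with a flat, torsion-free contravariant connection $\D$.
\begin{enumerate}
\item[\rm(1)] Let $\nabla$ be a torsion-free connection with curvature $R$. Then $(\pi,\D)$ is induced by a Lie algebra $\g$ of affine vector fields of $\nabla$ if and only if
\[\M=0,\qquad \K=0,\qquad \W=0,\qquad \D\nabla R=0.\]
The pair $(\g,r)$ is then unique.
\item[\rm(2)] Suppose that $\D$ is the metric contravariant connection of a pseudo-Riemannian metric $g$, and that $\nabla$ is the Levi-Civita connection. Then $(\pi,\D)$ is induced by a Lie algebra of Killing fields if and only if
\begin{enumerate}
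\item[\rm(i)] $\anch(\dot\gamma^\flat)$ is a Jacobi field along every geodesic $\gamma$;
\item[\rm(ii)] $\D R=0$;
\item[\rm(iii)] $\D\nabla R=0$.
\end{enumerate}
\end{enumerate}
\end{thm}

On an arbitrary manifold, the theorem applies to the universal cover, or to a ball around any point. In particular the theorem of \cite{BS} extends across the singular set.

\begin{cor}\label{cor}
Let $(M,\pi,g)$ be connected, simply connected and Riemannian, and let $\D$ be a flat $\F^{reg}$-connection with $\T=0$. Then $(\pi,\D)$ is induced on all of $M$ by a Lie algebra of Killing fields, which acts freely at the regular points.
\end{cor}

This also contains the non-metric statement of \cite{BS}. Indeed, near a regular point their connection is the metric connection of any metric for which a parallel coframe is orthonormal.

It is natural to ask how much of (i)--(iii) follows from Hawkins's conditions. For the class of connections studied in \cite{BS}, the only remaining obstruction is the Ricci tensor.

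\begin{thm}\label{thm2}
Let $(M,\pi,g)$ be a connected, simply connected Riemannian Poisson manifold satisfying $(H_1)$--$(H_3)$, and let $\D$ be an $\F^{reg}$-connection. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $(\pi,\D)$ is induced by a Lie algebra of Killing fields;
\item[\rm(b)] $\D\Ric=0$.
\end{enumerate}
If $g$ is complete, they are also equivalent to:
\begin{enumerate}
\item[\rm(c)] the Ricci curvature of $g$ is bounded below on each symplectic leaf.
\end{enumerate}
\end{thm}

Thus (a) holds for all Einstein metrics, and for all complete metrics with Ricci curvature bounded below. This is a noncompact counterpart of Hawkins's theorem.

The examples of Section \ref{sec:ex} show that neither (i) nor (iii) can be omitted from Theorem \ref{thm1}. They also show that Theorem \ref{thm2} fails without any one of $(H_2)$, $(H_3)$ or the $\F^{reg}$ hypothesis, and that completeness alone does not give (a). We do not settle two questions. The first is whether the scalar curvature can replace $\Ric$ in Theorem \ref{thm2}; our proof shows that it suffices for (i). The second is whether the $\F^{reg}$ hypothesis can be dropped for complete metrics with a \emph{uniform} lower Ricci bound.

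Theorem \ref{thm1} rests on Kostant's description of Killing fields as parallel sections \cite{Kos}; see \cite{EL} for its use in the analogous problem for symmetric Killing tensors. Theorem \ref{thm2} uses the parallel coframes of \cite{BS}, and Hawkins's idea of exploiting polynomial behaviour along the geodesics of $\D$.

Section 2 contains background material and the definition of $\K$ and $\W$. In Section 3 we compute these tensors and give the examples. The two theorems are proved in Sections 4 and 5.

\begin{nota}
The anchor is defined by $\beta(\anch\alpha)=\pi(\alpha,\beta)$, and $[\;,\,]_\pi$ is the Koszul bracket. The set $M^{reg}$ of regular points, where the rank of $\pi$ is locally constant, is open and dense. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and write $s$ for the scalar curvature. We call the following fact the \emph{three-index lemma}: a tensor $t_{abc}$ that is symmetric in $a,b$ and skew in $b,c$ is zero.
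\end{nota}

\section{Preliminaries}

\subsection{Contravariant connections and the metacurvature}

A contravariant connection \cite{Fer} assigns to each $1$-form $\alpha$, in a $C^\infty(M)$-linear way, a derivation $\D_\alpha$ of the tensor algebra acting on functions by $\anch\alpha$. All our derivations preserve type and commute with contractions. The connection is \emph{torsion-free} if $\D_\alpha\beta-\D_\beta\alpha=[\alpha,\beta]_\pi$, and \emph{flat} if $[\D_\alpha,\D_\beta]=\D_{[\alpha,\beta]_\pi}$. It is an \emph{$\F^{reg}$-connection} if, over $M^{reg}$, $\D_\alpha=0$ whenever $\anch\alpha=0$. The \emph{metric} connection is the unique torsion-free one with $\D g=0$.

We recall some facts from \cite[Section 2]{haw2}. A torsion-free $\D$ determines a unique graded antisymmetric biderivation $\{\;,\,\}$ of degree $0$ on $\Omega^*(M)$ for which $d$ is a derivation and $\{f,\sigma\}=\D_{df}\sigma$. Let
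\[
\mathcal J(\sigma,\tau,\rho)=\{\sigma,\{\tau,\rho\}\}-\{\{\sigma,\tau\},\rho\}-(-1)^{|\sigma||\tau|}\{\tau,\{\sigma,\rho\}\}.
\]
Then $\D$ is flat if and only if $\mathcal J(f,f',\cdot)=0$ for all functions $f,f'$. In that case the metacurvature is the tensor $\M(df,\beta,\gamma)=\mathcal J(f,\beta,\gamma)$, and $\M=0$ if and only if $\mathcal J=0$.

\begin{lem}\label{lem:jac}
Let $r=\sum a_{ij}Z_i\otimes Z_j$ be a skew element of the tensor square of a Lie algebra of vector fields, and let $(\pi,\D)$ be given by \eqref{Dr}. Write
\[
\psi=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=\sum\psi_{ijk}\,Z_i\otimes Z_j\otimes Z_k .
\]
Then $\mathcal J(\sigma,\tau,\rho)=\sum\psi_{ijk}\,L_{Z_i}\sigma\wedge L_{Z_j}\tau\wedge L_{Z_k}\rho$. In particular $\M=0$ for every solution of the CYBE, whether or not the action is free.\footnote{A remark in the arXiv version of \cite{Bouc} gives $r=\partial_x\wedge x\partial_x$ as a counterexample. There $\D_\beta\D_\gamma d\alpha$ is evaluated on a non-parallel form $\gamma$. The second covariant derivative also contains $-\D_{\D_\beta\gamma}d\alpha$, which cancels the term found.}
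\end{lem}

\begin{proof}
By uniqueness, $\{\sigma,\tau\}=\sum a_{ij}L_{Z_i}\sigma\wedge L_{Z_j}\tau$. The three brackets in $\mathcal J$ are obtained by applying $(r_{12}+r_{13})r_{23}$, $(r_{13}+r_{23})r_{12}$ and $(r_{23}-r_{12})r_{13}$ to $\sigma\otimes\tau\otimes\rho$ and multiplying. The first operator minus the other two is $\psi$.
\end{proof}

\subsection{The Kostant connection}

Fix a torsion-free connection $\nabla$. Every derivation of the tensor algebra is uniquely of the form $\delta=\nabla_Z+A$ with $A\in\End TM$. So the derivations are the sections of a bundle $\E\cong TM\oplus\End TM$. It carries the connection
\begin{equation}\label{kos}
\tn_X\delta=[\nabla_X,\delta]+\nabla_{\delta X}=\nabla_{\nabla_XZ+AX}+\nabla_XA+R(X,Z),
\end{equation}
whose curvature is
\begin{equation}\label{koscurv}
\widetilde R(X,Y)\delta=-(\delta R)(X,Y)\in\End TM.
\end{equation}
The parallel sections are the Lie derivatives $L_Z$ along the affine vector fields $Z$ \cite{Kos}.

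The dual bundle $\E^*$ is spanned by the $1$-forms $\alpha$ and the elements $\alpha\otimes X$, where $\alpha(\delta)=\alpha(Z)$ and $(\alpha\otimes X)(\delta)=\alpha(AX)$. By \eqref{kos},
\begin{equation}\label{dual}
\tn_X\alpha=\nabla_X\alpha-\alpha\otimes X.
\end{equation}

\subsection{The tensors $\K$ and $\W$}\label{sec:KW}

Let $\D$ be torsion-free and write $\D_\alpha=\nabla_{\anch\alpha}+S_\alpha$. The absence of torsion means that
\begin{equation}\label{tors}
(\nabla_X\pi)(\alpha,\beta)=\alpha(S_\beta X)-\beta(S_\alpha X).
\end{equation}
The derivation $\D_{\alpha,X}=\tn_X\D_\alpha-\D_{\nabla_X\alpha}$ is tensorial in $\alpha$ and $X$. For any tensor field $t$,
\begin{equation}\label{comm}
\D_{\alpha,X}\,t=(\nabla_X\D t)(\alpha)-(\D_\alpha\nabla t)(X).
\end{equation}
By \eqref{kos} and \eqref{tors}, $\D_{\alpha,X}=\nabla_Z+B(\alpha,X)$, where
\begin{equation}\label{B}
\beta(Z)=\alpha(S_\beta X),\qquad B(\alpha,X)=(\nabla_XS)_\alpha+R(X,\anch\alpha).
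\end{equation}
Define a section $\rr$ of $\E\otimes\E$ through the map $\rr^\sharp:\E^*\to\E$, $\xi\mapsto\rr(\xi,\cdot)$, by
\[\rr^\sharp\alpha=\D_\alpha,\qquad \rr^\sharp(\alpha\otimes X)=-\D_{\alpha,X}.\]
Finally, put
\[
\K(\alpha,\beta;X,Y)=\beta\bigl(B(\alpha,X)Y\bigr)+\alpha\bigl(B(\beta,Y)X\bigr),\qquad \W_X=\tn_X\rr .
\]

\begin{lem}\label{lem:r}
\begin{enumerate}
\item[\rm(a)] $\rr$ is the only section of $\E\otimes\E$ with $\rr^\sharp\alpha=\D_\alpha$ and $(\tn_X\rr)^\sharp\alpha=0$ for all $\alpha$ and $X$.
\item[\rm(b)] $(\D_\alpha R)(X,Y)=\W_X^\sharp(\alpha\otimes Y)-\W_Y^\sharp(\alpha\otimes X)$.
\item[\rm(c)] $\K$ is symmetric in $\alpha,\beta$ and in $X,Y$. It vanishes if and only if $\rr$ is skew, and then $\W_X\in\wedge^2\End TM$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from \eqref{dual}. Differentiating $\W_Y^\sharp\alpha=0$ gives $(\tn^2_{X,Y}\rr)^\sharp\alpha=\W_Y^\sharp(\alpha\otimes X)$. Antisymmetrize in $X,Y$. By \eqref{koscurv}, $\widetilde R$ annihilates $\alpha$, so the left side becomes $-(\D_\alpha R)(X,Y)$. This proves (b).

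Let $\mathbf k(\xi,\eta)=\rr(\xi,\eta)+\rr(\eta,\xi)$. By \eqref{B}, $\mathbf k(\beta,\cdot)=0$ for all $1$-forms $\beta$, and $\mathbf k(\alpha\otimes X,\beta\otimes Y)=-\K(\alpha,\beta;X,Y)$. Differentiating the first relation and using (a) gives $\W_Y(\xi,\beta)=\mathbf k(\beta\otimes Y,\xi)$. Evaluating (b) on $\beta$ now shows that $\K$ is symmetric in $X,Y$. It is invariant under $(\alpha,X)\leftrightarrow(\beta,Y)$ by definition, so it is symmetric in $\alpha,\beta$. The last assertion follows from (a).
\end{proof}

\section{Computation of the tensors $\K$ and $\W$}

In this section $\D$ and $\nabla$ are the metric connections of $g$, and we identify vectors with covectors.

\subsection{The pseudo-Riemannian case}

\begin{lem}\label{lem:metric}
The image of $\rr^\sharp$ annihilates $g$. The following are equivalent: $\K=0$; $B(v,v)v=0$ for all $v$; condition {\rm(i)} of Theorem \ref{thm1}. When they hold, $\W=0$ if and only if $\D R=0$.
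\end{lem}

\begin{proof}
The first assertion follows from \eqref{comm}. So $S_\alpha$ and $B(\alpha,X)$ are skew, and
\[\K(v,w;v,w)=0,\qquad \K(v,w;v,v)=\langle B(v,v)v,w\rangle .\]
If the second expression vanishes identically, differentiating in $v$ in the direction $w$ gives $\K(w,w;v,v)=0$. Hence $\K=0$.

Along a geodesic with velocity $v$, the field $Y=\anch v$ satisfies $\nabla_vY=-S_vv$ by \eqref{tors}. Therefore $\nabla_v\nabla_vY+R(Y,v)v=-B(v,v)v$, which gives the equivalence with (i).

If $\K=0$, then $\W_X\in\wedge^2\so(TM)$, so $\W_X^\sharp(\alpha\otimes Y)$ is skew in $\alpha,Y$. By Lemma \ref{lem:r}(b), it is symmetric in $X,Y$ exactly when $\D R=0$. The three-index lemma concludes the proof.
\end{proof}

\subsection{The case of an $\F^{reg}$-connection}\label{sec:frame}

Let $g$ be Riemannian, let $\D$ be a flat $\F^{reg}$-connection, and work near a regular point of rank $2m$. We use the following facts from \cite[Section 2.3 and Proposition 3.4]{BS}. There is a local parallel coframe. The differentials of Casimir functions are parallel. On parallel forms, $\T(\alpha,\beta)=-\D_\alpha d\beta$ defines a symmetric tensor, and $\D\T=\M$.

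Scalar products of parallel forms are Casimirs. So the Gram--Schmidt process gives a parallel orthonormal coframe $\phi^1,\dots,\phi^n$ whose last $n-2m$ members span $\ker\anch$. Let $(X_a)$ be the dual frame and $\partial_a=\anch\phi^a$. On the components of tensors, $\D_a=\D_{\phi^a}$ acts as $\partial_a$, and $\nabla_a=\nabla_{X_a}$ acts as $X_a+\Gamma_a$ with $\Gamma_a\in\so(n)$.

Repeated indices are summed, a vector in place of an index denotes contraction, and $A_{bc}=\langle AX_b,X_c\rangle$ for an endomorphism $A$. Put
\[
[X_a,X_b]=c_{abc}X_c,\qquad T_{abcd}=\partial_dc_{abc},\qquad Q_{ab}=\partial_a\Gamma_b\in\so(n).
\]
Then $c_{abc}=\Gamma_{abc}-\Gamma_{bac}$ and $T_{abcd}=\T(\phi^c,\phi^d)(X_a,X_b)$. So $T_{abcd}$ is symmetric in $c,d$, and $\M=0$ if and only if it is a Casimir.

We have $[\phi^a,\phi^b]_\pi=0$, so the $\partial_a$ commute. Also $(L_{X_c}\pi)(\phi^a,\phi^b)=[\phi^a,\phi^b]_\pi(X_c)$, so the $X_c$ are Poisson vector fields. They therefore preserve Casimirs, and
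\begin{equation}\label{dX}
[\partial_d,X_a]=-\anch L_{X_a}\phi^d=c_{abd}\,\partial_b .
\end{equation}

We regard $X_a$ also as the section $\nabla_a-\Gamma_a$ of $\E$. This gives a new splitting of $\E$.

\begin{prop}\label{prop:frame}
We have
\begin{equation}\label{rframe}
\D_{\phi^a,X_b}=-\Gamma_{eab}\D_e-Q_{ab},\qquad \rr=\pi_{ab}\,X_a\otimes X_b+\Q,
\end{equation}
where $\Q\in\End\otimes\End$ has components $Q_{bacd}$. Moreover, $\K=0$ if and only if $T_{wvvv}=0$ for all $v,w$. In that case $\Q\in\wedge^2\so(n)$, that is,
\begin{equation}\label{Qsym}
Q_{abcd}=-Q_{bacd}=-Q_{abdc}=-Q_{cdab},
\end{equation}
and at a point where $\Q=\sum\theta^{ij}t_i\otimes t_j$,
\begin{equation}\label{Wframe}
\W_c=X_c\Q-\sum\theta^{ij}\,t_i\wedge(t_j\cdot\Gamma)_c .
\end{equation}
Here $(t\cdot\Gamma)_c=[t,\Gamma_c]-\Gamma_{tX_c}$ and $t\wedge t'=t\otimes t'-t'\otimes t$.
\end{prop}

\begin{proof}
By \eqref{kos} and \eqref{dX},
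\[\D_{\phi^a,X_b}=[X_b+\Gamma_b,\partial_a]-\Gamma_{bae}\partial_e=-(c_{bea}+\Gamma_{bae})\partial_e-Q_{ab},\]
and $c_{bea}+\Gamma_{bae}=\Gamma_{eab}$. The elements $\phi^a\otimes X_b-\Gamma_{eab}\phi^e$ of $\E^*$ annihilate the sections $X_e$, and $\rr^\sharp$ sends them to $Q_{ab}$. This proves \eqref{rframe}.

In particular $B(v,v)=-Q_{vv}$. Since $\Gamma_{vvw}=c_{wvv}$, we get $\langle B(v,v)v,w\rangle=-T_{wvvv}$, and Lemma \ref{lem:metric} applies. If $\K=0$ then $\rr$ is skew, which gives \eqref{Qsym}.

By Lemma \ref{lem:r}(c), $\W_c$ is the $\End\otimes\End$ component of $\tn_c\rr$. The term $\pi_{ab}X_a\otimes X_b$ does not contribute to it. For an endomorphism $A$, \eqref{kos} gives $\tn_cA\equiv X_cA-(A\cdot\Gamma)_c$ modulo the sections $X_e$. This proves \eqref{Wframe}.
\end{proof}

We shall also use the standard formulas for an orthonormal frame, in which $H_a=\dv X_a=-c_{abb}$:
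\begin{gather}
R(X_a,X_b)=X_a\Gamma_b-X_b\Gamma_a+[\Gamma_a,\Gamma_b]-c_{abe}\Gamma_e,\label{Rframe}\\
s=-\tfrac14c_{abc}c_{abc}-\tfrac12c_{abc}c_{acb}-H_aH_a-2X_aH_a.\label{sframe}
\end{gather}

\subsection{Examples}\label{sec:ex}

Let $J=x_1\partial_{x_2}-x_2\partial_{x_1}$ and $J'=x_3\partial_{x_4}-x_4\partial_{x_3}$.

\begin{exple}\label{ex:nonfree}
On Euclidean $\R^3$ and $\R^4$, the elements
\[
\partial_{x_1}\wedge\partial_{x_2}+J\wedge\partial_{x_3},\qquad
\partial_{x_1}\wedge\partial_{x_2}+\partial_{x_3}\wedge\partial_{x_4}+J\wedge J'
\]
solve the CYBE, and $(H_1)$--$(H_3)$ hold. Their Lie algebras have dimensions $4$ and $6$. By the uniqueness in Theorem \ref{thm1}, no free isometric action induces these structures, even locally. In the first, $y=x_3+\frac12(x_1^2+x_2^2)$ is a Casimir with $\D_{dy}\neq0$, so $\D$ is not an $\F^{reg}$-connection. The second is symplectic, so it falls under Theorem \ref{thm2}, and it has $\T\neq0$.
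\end{exple}

Suppose that $\pi$ is invertible and that the Hamiltonian fields of some coordinates $u_a$ are orthonormal. They are Poisson fields, so the dual coframe is parallel by Koszul's formula, and $(H_1)$ holds. Here $\partial_a=-\partial/\partial u_a$ and $c_{abc}=\partial\{u_a,u_b\}/\partial u_c$. So $(H_2)$ holds exactly when the brackets $\{u_a,u_b\}$ have degree at most $2$ (cf.\ \cite[Theorem 2.4]{haw2}). Condition $(H_3)$ holds if their determinant is constant.

\begin{exple}
On $\R^4$ take
\[\pi=\partial_{q_1}\wedge\partial_{p_1}+\partial_{q_2}\wedge\partial_{p_2}+b(q_1)\,\partial_{p_1}\wedge\partial_{p_2},\]
with the metric just described. It is complete, $(H_1)$ and $(H_3)$ hold, and $s=-\frac12b'^2$. For $b=q_1^2$, $(H_2)$ holds as well, but $s$ is not a Casimir, so (a) of Theorem \ref{thm2} fails. For $b=\sin q_1$, the curvature is bounded and (a) again fails. So $(H_2)$ is needed.
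\end{exple}

\begin{exple}
On the Euclidean plane take $\pi=(x_1^2+x_2^2)\,\partial_{x_1}\wedge\partial_{x_2}$. The coordinates $u_1+iu_2=(x_1+ix_2)^{-1}$ show that $(H_1)$ and $(H_2)$ hold. Here $R=0$, but $\anch\dot\gamma$ grows quadratically along lines. So (i) is needed in Theorem \ref{thm1}, and $(H_3)$ in Theorem \ref{thm2}.
\end{exple}

\begin{exple}
On $\R^3$, with coordinates $(x_1,x_2,z)$ and a parameter $k\geq0$, put $h=1+k|x|^2$, $y=z-\int_0^{|x|^2}\frac{dt}{1+kt}$, and
\[
\pi=h\,\partial_{x_1}\wedge\partial_{x_2}+2\,\partial_z\wedge J,\qquad g=dz^2+e^{-2y}h^{-2}|dx|^2 .
\]
Then $y$ is a Casimir. Let $\D^0$ be the connection for $h\,\partial_{x_1}\wedge\partial_{x_2}$ with parallel coframe $dx_1/h,\ dx_2/h,\ dz$. Its bracket satisfies the Jacobi identity and is preserved by the commuting fields $\partial_z$ and $J$. So the Jacobi identity persists after adding $2(L_{\partial_z}\sigma\wedge L_J\tau-L_J\sigma\wedge L_{\partial_z}\tau)$. The resulting connection
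\[\D_\alpha=\D^0_\alpha+2\alpha(\partial_z)L_J-2\alpha(J)L_{\partial_z}\]
annihilates $y$, $dz$ and $h^{-2}|dx|^2$. It is therefore the metric connection of $(\pi,g)$, and $(H_1)$, $(H_2)$ hold.

The metric is a warped product. Its sectional curvature is $-1$ on planes containing $\partial_z$, and $-1+4(k-1)e^{2y}$ on $\partial_z^\perp$. Hence $\D R=0$. But $\D_\alpha dy=\D_{dy}\alpha$ is not identically zero. So for $k\neq1$ we have $\D ds\neq0$, and (iii) fails.

Use the frame $X_1=e^yh\,\partial_{x_1}$, $X_2=e^yh\,\partial_{x_2}$, $X_3=\partial_z$, and let $I$ be the rotation generator with $IX_1=X_2$. On components, $\D_v$ acts by $\anch v-2v_3I$, and
\[\Gamma_vw=2(k-1)e^y(v_1x_2-v_2x_1)\,Iw+\langle v,w\rangle X_3-w_3v .\]
It follows that
\[B(v,v)=-(\D_v\Gamma)_v+2\langle\Gamma_vv,X_3\rangle I=2(2-k)(v_1^2+v_2^2)\,I.\]
Thus for $k=2$, conditions (i) and (ii) hold while (iii) fails.

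For $k=0$ the metric is complete. In the coordinates $(x_1,x_2,y)$ we have $\pi=\partial_{x_1}\wedge\partial_{x_2}$ and $\mu=e^{-2y}dx_1dx_2dy$, so $(H_3)$ holds. Here (b) and (c) of Theorem \ref{thm2} hold and (a) fails. So the $\F^{reg}$ hypothesis is needed.
\end{exple}

\section{Proof of Theorem \ref{thm1}}

Suppose first that $(\pi,\D)$ is given by \eqref{Dr}, with the $Z_i$ affine. The section $\sum a_{ij}L_{Z_i}\otimes L_{Z_j}$ is parallel and sends $\alpha$ to $\D_\alpha$. By Lemma \ref{lem:r}(a) it equals $\rr$. Hence $\K=0$ and $\W=0$. The $Z_i$ preserve $R$ and $\nabla R$, so $\D R=\D\nabla R=0$, and $\M=0$ by Lemma \ref{lem:jac}. With Lemma \ref{lem:metric}, this proves necessity in (1) and (2). A parallel section is determined by its value at one point, so $\rr$ determines $r$ and its image $\g$. This proves uniqueness.

Conversely, assume the conditions of (1) or of (2). By Lemmas \ref{lem:r} and \ref{lem:metric}, in both cases $\rr$ is skew and parallel, and $\D R=\D\nabla R=0$. We proceed in two steps.

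\medskip\noindent\emph{Step 1: the vector fields.}
The image of $\rr^\sharp$ is a parallel subbundle of $\E$. It is spanned by the $\D_\alpha$ and the $\D_{\alpha,X}$, and all of these annihilate $R$, by \eqref{comm}. So by \eqref{koscurv} this subbundle is flat. As $M$ is simply connected, it has a global basis of parallel sections $L_{Z_i}$. The $Z_i$ are affine, and in case (2) they are Killing by Lemma \ref{lem:metric}.

Thus $\rr=\sum a_{ij}L_{Z_i}\otimes L_{Z_j}$, where $(a_{ij})$ is constant, skew and invertible. The identity $\D_\alpha=\rr^\sharp\alpha$ shows that $(\pi,\D)$ is given by \eqref{Dr}.

\medskip\noindent\emph{Step 2: the Yang--Baxter equation.}
Form the tensor $\psi$ of Lemma \ref{lem:jac} in the Lie algebra of all affine fields, or of all Killing fields in case (2). Regard it as a parallel section of $\wedge^3\E$. Since $\D$ is flat, that lemma gives $\psi(\alpha,\beta,\cdot)=0$ for all $1$-forms $\alpha,\beta$. Differentiating with \eqref{dual}, we get $\psi(\alpha,\beta\otimes X,\cdot)=\psi(\beta,\alpha\otimes X,\cdot)$. So
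\[\nu(\alpha,\beta,\gamma;X,Y)=\psi(\alpha,\beta\otimes X,\gamma\otimes Y)\]
is symmetric in $\alpha,\beta$. It changes sign under $(\beta,X)\leftrightarrow(\gamma,Y)$. Hence it is symmetric in $\alpha,\beta,\gamma$ and skew in $X,Y$.

In case (1), choose $\beta$ and $\gamma$ with $\nabla\beta=\nabla\gamma=0$ at a given point. There $(L_Z\beta)(X)=-(\beta\otimes X)(L_Z)$, so Lemma \ref{lem:jac} gives $\M(\alpha,\beta,\gamma)(X,Y)=2\nu(\alpha,\beta,\gamma;X,Y)$. Hence $\nu=0$. In case (2), $\nu$ is skew in $\beta,X$, so $\nu=0$ by the three-index lemma.

In both cases $\psi(\alpha,\cdot,\cdot)=0$. One more differentiation gives $\psi(\alpha\otimes X,\cdot,\cdot)=0$, so $\psi=0$. Thus $r=\sum a_{ij}Z_i\otimes Z_j$ solves the CYBE, and its image $\g=\operatorname{span}\{Z_i\}$ is a Lie algebra. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor}]
In the frame of Section \ref{sec:frame}, $\T=0$ means that the $c_{abc}$ are Casimirs. Then $Q=0$ and $\K=0$, and the components of $R$ and $\nabla R$ are Casimirs. So $\K$, $\D R$ and $\D\nabla R$ vanish on $M^{reg}$, hence on $M$, and Theorem \ref{thm1} applies. By \eqref{rframe}, $\dim\g$ equals the rank of $\pi$ at each regular point. So $\g$ acts freely there.
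\end{proof}

\section{Proof of Theorem \ref{thm2}}

Theorem \ref{thm1} shows that (a) implies (b). Under (b) the traces of the powers of $\Ric$ are Casimirs, so (c) holds. For the converses we work in the frame of Section \ref{sec:frame}.

Let $\Po_k$ be the space of functions, or of tensors through their components, that are annihilated by all products of $k+1$ of the $\partial_a$. For $f\in\Po_k$, its \emph{leading part} on a fixed leaf is the polynomial $x\mapsto\frac1{k!}\partial_x^kf$ on $\R^n$. On such polynomials $\partial_e$ means $\partial/\partial x_e$.

By $(H_2)$, $c$ and $\Gamma$ lie in $\Po_1$. The leading part of $c_{aed}$ is $\partial_dp_{ae}$, where $p_{ae}=\frac12T_{aexx}$. By \eqref{dX},
\[\partial_dX_af=X_a\partial_df+c_{aed}\,\partial_ef .\]
Induction on $k$ shows that $X_a\Po_k\subset\Po_{k+1}$, and that $X_a$ acts on leading parts as $p_{ae}\partial_e$. In particular $R\in\Po_2$, by \eqref{Rframe}.

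\begin{lem}\label{lem:scal}
The $H_a$ are Casimirs, $\pi_{ab}c_{abd}=0$, and
\[\partial_d\partial_d\,s=-\tfrac16|U|^2,\qquad\text{where } U_{abcd}=T_{abcd}+T_{acdb}+T_{adbc}.\]
Moreover, $U=0$ if and only if $\K=0$.
\end{lem}

\begin{proof}
By $(H_3)$, Hamiltonian fields are divergence-free. Since $X_a$ is Poisson,
\[0=\dv[X_a,\anch df]=-(\anch df)(H_a),\]
so $H_a$ is a Casimir. Condition $(H_3)$ also gives $\dv\anch\alpha=-\frac12\pi_{ab}\,d\alpha(X_a,X_b)$ for every $1$-form $\alpha$. Thus $\dv\partial_d=\frac12\pi_{ab}c_{abd}$. But \eqref{dX} gives $\dv\partial_d=\pi_{ab}c_{abd}$, so this function is zero.

The last two terms of \eqref{sframe} are therefore Casimirs, and
\[\partial_d\partial_ds=-\tfrac12|T|^2-T_{abcd}T_{acbd}=-\tfrac16|U|^2 .\]
Finally, $U$ is symmetric in its last three indices and $U_{wvvv}=3T_{wvvv}$. Proposition \ref{prop:frame} gives the last claim.
\end{proof}

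\subsection{Condition (b) implies (a)}

Assume that $\D\Ric=0$. Then $s$ is a Casimir, so $\K=0$ by Lemma \ref{lem:scal}. Hence \eqref{Qsym} and \eqref{Wframe} hold. Note that $Q$ is a Casimir, and that $Q_{abcd}=0$ if any index exceeds $2m$. We prove $\D R=\D\nabla R=0$ in three steps.

\medskip\noindent\emph{Step 1: $\Q$ solves the CYBE in $\so(n)$.}
Put
\[N_{ea,fb,cd}=[Q_{ea},Q_{fb}]_{cd},\qquad \Phi_{ea,fb,cd}=N_{ea,fb,cd}+N_{fb,cd,ea}+N_{cd,ea,fb}.\]
The tensor $\Phi$ is skew in its three pairs, and $\Phi=0$ is the CYBE for $\Q$.

The leading part of $\Gamma_a$ is $G_a=Q_{xa}$. From $T_{abcd}=Q_{dabc}-Q_{dbac}$ and \eqref{Qsym} we get $p_{ae}=Q_{xaex}$. By \eqref{Rframe}, the leading part of $R$ is
\begin{equation}\label{lead}
P_{ab}=p_{ae}Q_{eb}-p_{be}Q_{ea}+[G_a,G_b]-(G_{abe}-G_{bae})G_e .
\end{equation}
By \eqref{Qsym}, $N_{cd,xa,xb}=p_{ae}Q_{ebcd}-G_{abe}G_{ecd}$. Therefore
\[P_{abcd}=\Phi_{xa,xb,cd}.\]
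This is an algebraic curvature tensor for each $x$. It is Ricci-flat because $\Ric\in\Po_0$.

Half its Laplacian in $x$ is the algebraic curvature tensor $C_{abcd}=\Phi_{ea,eb,cd}$. We have $C_{xcxb}=-\Phi_{xe,xb,ce}=-P_{ebce}=0$, so $C=0$.

Let $\int$ denote integration against the standard Gaussian measure on $\R^n$. Let $Z_{ea,fb,cd}$ be skew in each pair and under the exchange of the first two pairs. Wick's formula gives
\[
\int P_{abcd}\,Z_{xa,xb,cd}=C_{abcd}Z_{fa,fb,cd}+\langle\Phi,Z\rangle+\Phi_{ea,fb,cd}Z_{fa,eb,cd}.
\]
The first term is zero. The last changes sign under the renaming $a\leftrightarrow e$, $b\leftrightarrow f$, so it is zero too. Taking $Z=\Phi$ and $Z=N$, we obtain
\begin{equation}\label{wick}
\int|P|^2=|\Phi|^2,\qquad \int P_{abcd}\,[G_a,G_b]_{cd}=\tfrac13|\Phi|^2 .
\end{equation}

On leading parts, $\nabla_a$ acts as $D_a=p_{ae}\partial_e+G_a$, where $G_a$ acts on all indices. We have $p_{ae}x_e=0$ by \eqref{Qsym}. Also $\partial_ep_{ae}=0$ and $G_{aea}=0$, because the $H_a$ are Casimirs. So the vector fields $p_{ae}\partial_e$ preserve the Gaussian measure, and $\int(D_au)_a=0$ for every polynomial vector $u$.

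By the contracted Bianchi identity, $\nabla_aR_{abcd}$ is a combination of components of $\nabla\Ric\in\Po_1$. Its cubic part $(D_aP)_{abcd}$ is therefore zero. Take $u_a=P_{abcd}G_{bcd}$. By \eqref{lead}, $(D_aG)_b-(D_bG)_a=P_{ab}+[G_a,G_b]$. With \eqref{wick}, this gives
\[
0=2\int P_{abcd}\,(D_aG)_{bcd}=\int P_{abcd}\bigl(P_{ab}+[G_a,G_b]\bigr)_{cd}=\tfrac43|\Phi|^2 .
\]
Hence $\Phi=0$.

At each point, the image $\ta$ of $\Q$ is thus a subalgebra of $\so(n)$ with a nondegenerate $2$-cocycle. Such a subalgebra is abelian, as noted in \cite{Bouc}. Indeed, it is reductive, and the cocycle makes its centre orthogonal to its semisimple part. On the semisimple part the cocycle is $\langle\xi,[\cdot,\cdot]\rangle$ for some $\xi$, which is degenerate unless that part is zero.

\medskip\noindent\emph{Step 2: $\W=0$.}
Fix a point and write $\Q=\sum\theta^{ij}t_i\otimes t_j$, where $(t_i)$ is a basis of $\ta$ and $\theta$ is invertible. Let $W_{b,ac,de}$ be the components of $\W_b$. Lemma \ref{lem:r}(b) reads
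\[\partial_aR_{bcde}=W_{b,ca,de}-W_{c,ba,de}.\]
The first Bianchi identity, with $a=e=v$, and the equation $\partial_as=0$ give
\begin{equation}\label{two}
W_{b,vc,vd}+W_{c,vd,vb}+W_{d,vb,vc}=0,\qquad W_{b,ac,cb}=0 .
\end{equation}
Decompose complexified tensors into weight components for $\ta$, so that $t\cdot W^\lambda=\sqrt{-1}\,\lambda(t)W^\lambda$. The conditions \eqref{two} are linear and $O(n)$-invariant, so each $W^\lambda$ satisfies them.

The fields $X_c$ with $c\le2m$ are tangent to the leaves, so $X_c\Q=0$ for these. The vectors $X_u$ with $u>2m$ are annihilated by $\ta$, and $X_u\Q\in\wedge^2\so(2m)$.

For $\lambda=0$, \eqref{Wframe} gives $W^0_c=0$ for $c\le2m$, and $W^0_u\in\wedge^2\so(2m)$ for $u>2m$. The first equation of \eqref{two}, with $b=u$, then gives $W^0_{u,vc,vd}=0$. So $W^0_u$ is totally skew in its four indices. It is also skew under the exchange of its two pairs. Hence $W^0=0$.

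For $\lambda\neq0$, the element $t=\sum\theta^{ij}\lambda(t_j)t_i$ of $\ta$ is nonzero. Differentiating the CYBE gives $[\Q,X_u\Q]=0$ for the Schouten bracket of $\so(n)$. The component of weight $\lambda$ of this equation is $t\wedge(X_u\Q)^\lambda=0$. So $(X_u\Q)^\lambda$ is divisible by $t$. By \eqref{Wframe},
\[W^\lambda_b=t\wedge\sigma_b\qquad\text{for some }\sigma_b\in\so(n,\mathbb C).\]

Consider the $1$-form $\tau_c=t_{vc}$ and the $2$-form $q_{bd}=\sigma_{b,vd}-\sigma_{d,vb}$, both linear in $v$. By the three-index lemma, $q$ determines $\sigma$. The first equation of \eqref{two} says that $\tau\wedge q=0$. The Koszul complex of $\rho$ independent linear forms is exact in degrees less than $\rho$. Applied to $\tau$, this gives
\[q=w\wedge\tau+\ell_v\,t,\]
where $w$ is constant, $\ell\in\ker t$, and $\ell=0$ unless $t$ has rank $2$. Solving for $\sigma$, we find
\[\sigma_{b,vd}\equiv\tfrac12(\ell_vt_{bd}-\ell_dt_{bv})\]
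modulo terms $w'_bt_{vd}$, which do not contribute to $W^\lambda$. The second equation of \eqref{two} becomes $\frac12\ell_a\,t_{bc}t_{bc}=0$. So $\ell=0$ and $W^\lambda=0$.

Thus $\W=0$, and $\D R=0$ by Lemma \ref{lem:r}(b).

\medskip\noindent\emph{Step 3: $\D\nabla R=0$.}
Since $\rr$ is parallel, $\widetilde R(X,Y)\rr=0$. By \eqref{koscurv} and \eqref{rframe}, the $\End\otimes\End$ component of this equation is
\[\sum\theta^{ij}\,(t_i\cdot R)(X,Y)\wedge t_j=0 .\]
By Cartan's lemma, $(t\cdot R)(X,Y)\in\ta$ for every $t\in\ta$. The tensor $t\cdot R$ is symmetric in its two pairs, so it lies in $\ta\otimes\ta$. As $\ta$ is abelian, $t\cdot(t\cdot R)=0$. The action of $t$ is skew-adjoint, so $t\cdot R=0$.

Since $Q_{ab}\in\ta$, \eqref{rframe} now gives $\D_{\alpha,X}R=0$. Then \eqref{comm} gives $\D\nabla R=0$.

\medskip
The tensors $\K$, $\D R$ and $\D\nabla R$ therefore vanish on $M^{reg}$, hence on $M$. Theorem \ref{thm1} gives (a).

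\subsection{Condition (c) implies (b)}

Let $g$ be complete. The geodesics of $\D$ are the integral curves of a smooth vector field on $T^*M$ \cite{Fer}. One that starts over a regular point stays over its leaf, which lies in $M^{reg}$. In our frame it is the constant covector $v_a\phi^a$ along an integral curve of $\partial_v$. Two such frames differ along the curve by a constant orthogonal matrix. So an element of $\Po_k$ is a polynomial of degree at most $k$ in the time variable, along the whole geodesic.

We first show that these geodesics are complete. Let $(\Pi_{ab})$ be the inverse of $(\pi_{ab})_{a,b\le2m}$, so that $X_a=\Pi_{ab}\partial_b$ for $a\le2m$. By \eqref{dX}, $\partial_d\Pi_{ab}=c_{abd}$. Hence $\Pi\in\Po_2$, and by Lemma \ref{lem:scal},
\[\partial_d\log|\det\Pi|=\pi_{ba}c_{abd}=0 .\]
So the $\pi_{ab}$ are polynomials along the geodesic, and the speed $|\anch v|$ is bounded on bounded time intervals. Since $g$ is complete and $|v|$ is constant, the geodesic stays in a compact subset of $T^*M$ on each such interval. It is therefore defined on $\R$.

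Now assume (c). Along each of these geodesics, $s$ is a polynomial of degree at most $2$ that is bounded below. So $\partial_v^2s\ge0$ for all $v$. By Lemma \ref{lem:scal} the trace of this quadratic form is at most $0$, so the form is zero. Then $s$ is affine and bounded below along each geodesic, hence constant. Thus $\Ric$ is bounded below and has constant trace along the geodesic, so it is bounded. Its components are polynomials, so they are constant. This proves $\D\Ric=0$ on $M^{reg}$, and hence on $M$. \hfill$\Box$

\end{document}
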